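# A short proof of the asymptotic monotonicity of higher criticism local levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local levels of a goodness of fit test are the null probabilities with which the individual order statistics lead to rejection. For the higher criticism (HC) test, Gontscharuk, Landwehr and Finner showed that local levels are asymptotically non-increasing in the rank, and they determined when the ratio of two of them tends to one, to a number in $(0,1)$ or to zero. Their proof uses separate expansions for seven types of ranks. We derive the whole classification, with the values of the limits, from one finite-sample inequality that holds for all ranks. The proof needs only a summation by parts and the trapezoidal rule.

## 1. Introduction

Let $X_1,\dots,X_n$ be independent observations from a continuous distribution on $[0,1]$, with order statistics $X_{1:n}\le\dots\le X_{n:n}$. The null hypothesis is that this distribution is uniform. Many one-sided goodness of fit tests reject as soon as some $X_{i:n}$ falls below a critical value $c_{i,n}$. The $i$th *local level* of such a test is
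$$
\alpha_{i,n}=\mathbb P(U_{i:n}<c_{i,n}),
$$
where $U_{i:n}$ is the $i$th order statistic of a uniform sample. We study how $\alpha_{i,n}$ depends on $i$ for the HC test.

### 1.1. Local levels and higher criticism

Donoho and Jin [3] proposed the HC test for the detection of sparse signals. The null limit law of its statistic goes back to Eicker [4] and Jaeschke [8], and Li and Siegmund [9] gave accurate approximations to its overall level. Local levels were introduced by Gontscharuk, Landwehr and Finner [7]; see [6] for the two-sample problem.

The main result of [7], Theorem 5.1 there, classifies the limits of $\alpha_{j_n,n}/\alpha_{i_n,n}$ for ranks $i_n<j_n$. Its proof starts from four expansions of the critical values. Six Poisson approximations and a normal approximation then yield five lemmas on the size of the local levels, and six further lemmas compare the resulting expressions. We are not aware of another proof.

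### 1.2. Binomial tails and consecutive ranks

Two observations make these expansions unnecessary.

First, each HC local level is a binomial tail that starts exactly $d$ standard deviations above the mean, where $d$ is the threshold of the test. Such a tail is an explicit multiple of its first term, up to a factor $1+d^{-2}$, whether the binomial law is close to a Poisson or to a normal law. This is classical. The upper bound we use is in Feller [5], Section VI.3, and Bahadur [1] proved a two-sided bound with the same error and a slightly different multiple. See [10] and [11] for refinements. We include a short proof based on de Moivre's summation identity, cf. [2].

Second, it is easier to compare neighbouring ranks than to evaluate either of them. The factorials cancel, and on the log-odds scale the remaining quotient is an elementary function plus two small quadrature errors. This step, and the resulting Theorem 3.1, are the contribution of the present paper.

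### 1.3. Plan of the remaining sections

Section 2 describes the HC critical values. Section 3 contains the finite-sample inequality, and Section 4 the monotonicity theorem and two related results. Section 5 concludes. The proofs are collected in Appendices A and B, and they use no result of [7].

## 2. Higher criticism tests and their critical values

The one-sided HC test with threshold $d>0$ rejects if $G_{i,n}(X_{i:n})>d$ for some $i$, where
$$
G_{s,n}(x)=\frac{s-nx}{\sqrt{nx(1-x)}},\qquad x\in(0,1).
$$
For real $s\in[1,n]$, the function $G_{s,n}$ decreases strictly from $+\infty$ to a non-positive limit. Hence there is a unique $h=h(s)\in(0,1)$ with
$$
s-nh=d\sqrt{nh(1-h)}. \tag{2.1}
$$
The critical values are $c_{i,n}=h(i)$, and
$$
\alpha_{i,n}=\mathbb P(Z\ge i),\qquad Z\sim\mathcal B(n,h(i)). \tag{2.2}
$$
Put
$$
v(s)=s\Big(1-\frac sn\Big),\qquad D(s)=\sqrt{d^2+4v(s)},\qquad \tau(s)=\frac{d}{D(s)},\qquad \eta(s)=\log\frac{h(s)}{1-h(s)} .
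$$
The next lemma contains all that we need to know about the critical values.

**Lemma 2.1.** *For $s\in[1,n]$,*
$$
\eta(s)=2\log\frac{2s}{\sqrt n\,(D(s)+d)}\qquad\text{and}\qquad (s-nh(s))\,\eta'(s)=2\tau(s). \tag{2.3}
$$
*For $s\in[1,n)$,*
$$
\log\frac{s}{n-s}-\eta(s)=\log\frac{1+\tau(s)}{1-\tau(s)} . \tag{2.4}
$$

## 3. A uniform approximation for local levels

For $i=1,\dots,n$ let
$$
\beta_i=\frac{i(1-h)}{i-nh}\binom ni h^i(1-h)^{n-i},\qquad h=h(i).
$$

**Lemma 3.1.** *For all $d>0$ and $1\le i\le n$ we have $\alpha_{i,n}\le\beta_i\le(1+d^{-2})\,\alpha_{i,n}$.*

The decay of the $\beta_i$ is described by the function
$$
g(x)=\log\frac{1+x}{1-x}-2x=2\Big(\frac{x^3}{3}+\frac{x^5}{5}+\cdots\Big),\qquad 0<x<1,
$$
with $g(1)=\infty$. Write $g_k=g(\tau(k))$, so that $0<g_k<\infty$ for $1\le k\le n-1$.

**Lemma 3.2.** *If $3\le d\le\sqrt n$ and $1\le k\le n-1$, then*
$$
\Big|\log\frac{\beta_k}{\beta_{k+1}}-g_k\Big|\le\frac{9g_k}{d^2}+\frac1{6k^2}.
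$$

Summing over $k$, and using Lemma 3.1 together with $\sum_{k\ge i}k^{-2}\le 2/i$, we obtain the following inequality.

**Theorem 3.1 (Ratios of local levels).** *Let $3\le d\le\sqrt n$ and $1\le i<j\le n$, and put $S=\sum_{k=i}^{j-1}g_k$. Then*
$$
\Big|\log\frac{\alpha_{i,n}}{\alpha_{j,n}}-S\Big|\le\frac{9S+1}{d^2}+\frac1{3i}. \tag{3.1}
$$

## 4. Monotonicity of HC local levels and consequences

From now on let $u_n=\log\log n$, fix $t\in\mathbb R$, and take the threshold of the asymptotic HC test,
$$
d=d_n(t)=\frac{t+2u_n+(\log u_n-\log\pi)/2}{\sqrt{2u_n}} .
$$
Thus $d^2\sim2u_n$, and $3\le d\le\sqrt n$ for large $n$. We use the classes of rank sequences $(i_n)$ defined in [7]. The last column attaches a number $\lambda$ to five of the seven types.

| Class | Definition | $\lambda$ |
|---|---|---|
| $A_c$, $c\ge0$ | $i_n/u_n\to c$ | |
| $B_0$ | $i_n/u_n\to\infty$ and $i_n/u_n^3\to0$ | $+\infty$ |
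| $B_c$, $c>0$ | $i_n/u_n^3\to c$ | $c^{-1/2}$ |
| $C$ | $v(i_n)/u_n^3\to\infty$ | $0$ |
| $\bar B_c$, $c>0$ | $(n-i_n)/u_n^3\to c$ | $-c^{-1/2}$ |
| $\bar B_0$ | $(n-i_n)/u_n\to\infty$ and $(n-i_n)/u_n^3\to0$ | $-\infty$ |
| $\bar A_c$, $c\ge0$ | $(n-i_n)/u_n\to c$ | |

In these five cases $\lambda$ is the limit of $\Lambda(i_n)$, where
$$
\Lambda(s)=\frac{u_n^{3/2}\,(1-2s/n)}{\sqrt{v(s)}} .
$$
Every sequence of ranks has a subsequence that lies in one of the classes, because $v(i)$ lies between $\tfrac12\min(i,n-i)$ and $\min(i,n-i)$.

**Theorem 4.1 (Asymptotic monotonicity).** *Let $1\le i_n<j_n\le n$ and $R_n=\alpha_{j_n,n}/\alpha_{i_n,n}$. Then $\limsup R_n\le1$. If each of $(i_n)$ and $(j_n)$ lies in one of the classes, the following statements hold, with $e^{-\infty}=0$.*

**(a)** *If the two classes have finite values $\lambda_1$ and $\lambda_2$, respectively, then $\lambda_1\ge\lambda_2$ and*
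$$
R_n\to\exp\big(-\sqrt2\,(\lambda_1-\lambda_2)/3\big).
$$

**(b)** *If both sequences lie in $B_0$, or both lie in $\bar B_0$, put*
$$
q_n=\Big(1-\frac{i_n}{j_n}\Big)\sqrt{\frac{u_n^3}{i_n}}\qquad\text{or}\qquad q_n=\Big(1-\frac{n-j_n}{n-i_n}\Big)\sqrt{\frac{u_n^3}{n-j_n}},
$$
*respectively. Then $R_n$ converges if and only if $q_n\to q$ for some $q\in[0,\infty]$, and in that case $R_n\to\exp(-\sqrt2\,q/6)$.*

**(c)** *If both sequences lie in $A_c$, or both lie in $\bar A_c$, with $c>0$, then $R_n$ converges if and only if $j_n-i_n\to m$ for some $m\in\{1,2,\dots,\infty\}$. In that case*
$$
R_n\to\exp\big(-m\,g\big((1+2c)^{-1/2}\big)\big).
$$

**(d)** *For every other pair of classes, $R_n\to0$.*

This contains Theorem 5.1 of [7], whose cases (i)–(xi) correspond to ours as follows.

| Cases in [7] | Case here | Limit of $R_n$ |
|---|---|---|
| (i), (ii), (iii) | (a) with equal classes | $1$ |
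| (iv), (v) | (b) with $q=0$ | $1$ |
| (vi), (vii) | (a) with different classes | in $(0,1)$ |
| (viii), (ix) | (b) with $0<q<\infty$ | in $(0,1)$ |
| (x), (xi) | (c) with $m<\infty$ | in $(0,1)$ |
| all others for which the limit exists | (b) with $q=\infty$, (c) with $m=\infty$, (d) | $0$ |

**Remark 4.1.** As in the proof in [7], the last row refers to sequences that lie in the classes. This reading is necessary. If $i_n$ is the smallest power of two above $u_n^3$ and $j_n=i_n+1$, then neither sequence lies in a class, yet $R_n\to1$. Arbitrary sequences are covered as well, because Theorem 4.1 holds along subsequences. Thus every positive accumulation point of $R_n$ is attained along a subsequence that satisfies one of (i)–(xi). We do not need the assumption of [7] that the ranks are non-decreasing in $n$.

The other theorem of [7], Section 5, states that all local levels vanish in the limit. It follows directly from (2.1), (2.2) and Chebyshev's inequality, which also give a rate.

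**Theorem 4.2.** *We have $\max_{1\le i\le n}\alpha_{i,n}\le d^{-2}\to0$ as $n\to\infty$.*

By symmetry, the local levels of the two-sided HC test are at most $\alpha_{i,n}+\alpha_{n-i+1,n}\le2d^{-2}$.

Finally, evaluating a single local level turns ratios into absolute sizes. This recovers the leading terms in Lemmas 4.3 and 4.4 of [7].

**Corollary 4.1.** *If $v(i_n)/u_n\to\infty$, then*
$$
\alpha_{i_n,n}=\frac{e^{-t}}{2u_n\log n}\,\exp\Big(\frac{\sqrt2}{3}\,\Lambda(i_n)\,(1+o(1))+o(1)\Big).
$$

## 5. Concluding remarks

The proof of Theorem 4.1 uses the threshold only through $d^2\sim2u_n$. It also explains the two scales in the definition of the classes. The terms $g_k$ stay away from zero as long as $v(k)=O(d^2)$. Beyond that range they behave like $d^3v(k)^{-3/2}/12$, so their remaining sum is of order one when $v(k)$ is of order $d^6$.

We have not considered tests with equal local levels, whose asymptotics are announced without proof in Lemma 5.1 of [7]. That question concerns the joint law of the order statistics, whereas local levels depend only on the marginals.

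## Appendix A: Proofs of Sections 2 and 3

**Proof of Lemma 2.1.** Let $w=e^{\eta/2}$. Then $h=w^2/(1+w^2)$ and $\sqrt{h(1-h)}=1/(w+1/w)$, so (2.1) becomes
$$
\frac sw-(n-s)w=d\sqrt n. \tag{A.1}
$$
The two terms on the left have product $nv$, and hence sum $\sqrt n\,D$. Therefore
$$
\frac sw=\frac{\sqrt n\,(D+d)}2,\qquad (n-s)w=\frac{\sqrt n\,(D-d)}2 .
$$
The first equation gives the formula for $\eta$, and the quotient of the two gives (2.4). Differentiating (A.1) yields $w+1/w=\eta'\sqrt n\,D/2$. Since $s-nh=d\sqrt n/(w+1/w)$ by (2.1), we get $(s-nh)\eta'=2d/D$. ∎

**Proof of Lemma 3.1.** Write $h=h(i)$, $\delta=i-nh>0$ and $\alpha=\alpha_{i,n}$. With $Z$ as in (2.2), put $b_k=\mathbb P(Z=k)$ and $M_k=k(1-h)b_k$. Then $M_{k+1}=(n-k)hb_k$ for $0\le k\le n$, and we obtain de Moivre's identity
$$
(k-nh)\,b_k=M_k-M_{k+1}.
$$
Summing over $k\ge i$ gives
$$
M_i=\delta\alpha+W,\qquad W=\sum_{k=i}^n(k-i)b_k\ge0.
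$$
For $k\ge i$ we have $\delta\le k-nh$ and $n-k\le n(1-h)$. Summation by parts and (2.1) now yield
$$
\delta W\le\sum_{k=i}^n(k-i)(M_k-M_{k+1})=\sum_{k=i}^nM_{k+1}\le nh(1-h)\,\alpha=\frac{\delta^2\alpha}{d^2}.
$$
Hence $\alpha\le M_i/\delta\le(1+d^{-2})\alpha$, and $M_i/\delta=\beta_i$. ∎

**Proof of Lemma 3.2.** By (2.1),
$$
\beta_k=\frac{k}{d\sqrt n}\binom nk e^{L(k)},\qquad L(s)=\big(s-\tfrac12\big)\eta(s)-n\log\big(1+e^{\eta(s)}\big),
$$
and by (2.3),
$$
L'=\eta+\big(s-nh-\tfrac12\big)\eta'=\eta+2\tau-\tfrac12\eta'.
$$
Since $(k+1)\binom n{k+1}=(n-k)\binom nk$, we have
$$
\log\frac{\beta_k}{\beta_{k+1}}=\log\frac k{n-k}-\int_k^{k+1}L'(s)\,ds.
$$
Inserting (2.4) at $s=k$ gives the exact identity
$$
\log\frac{\beta_k}{\beta_{k+1}}-g_k=2\Big[\tau(k)-\int_k^{k+1}\tau(s)\,ds\Big]+\Big[\frac{\eta(k)+\eta(k+1)}2-\int_k^{k+1}\eta(s)\,ds\Big]. \tag{A.2}
$$
The brackets are the errors of the rectangle rule and of the trapezoidal rule. So the right-hand side is at most $\max|\tau'|+\max|\eta''|/12$ in absolute value, with maxima taken over $[k,k+1]$.

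It remains to bound these derivatives. From $|v'|\le1$, $v'^2=1-4v/n$, $v''=-2/n$ and $d^2\le n$ we get
$$
|D'|=\frac{2|v'|}D\le\frac2D,\qquad |D''|=\frac{4(1+d^2/n)}{D^3}\le\frac8{D^3}.
$$
Consequently, by $\tau=d/D$ and (2.3),
$$
|\tau'|\le\frac{2d}{D^3},\qquad |\eta''|\le\frac2{s^2}+\frac{2|D''|}{D}+\frac{2D'^2}{D^2}\le\frac2{s^2}+\frac{24}{D^4}.
$$
As $D\ge d\ge3$, we have $1/D\le d/9$. Moreover, $D^2\ge D(k)^2-4\ge\frac59D(k)^2$ on $[k,k+1]$. Thus the absolute value of (A.2) is at most
$$
\Big(2+\frac29\Big)\Big(\frac95\Big)^{3/2}\frac d{D(k)^3}+\frac1{6k^2}\le\frac{6\,\tau(k)^3}{d^2}+\frac1{6k^2}.
$$
The assertion follows from $g(x)\ge2x^3/3$. ∎

## Appendix B: Proofs of Section 4

**Proof of Theorem 4.1.** The argument applies equally along any subsequence. Every subsequence has a further subsequence along which both rank sequences lie in classes and the quantities $q_n$ in (b) and $j_n-i_n$ in (c) have limits, possibly infinite. It therefore suffices to establish the stated limits. Indeed, $\limsup R_n\le1$ then follows, and so do the "only if" assertions, because the limits in (b) and (c) are strictly decreasing in $q$ and $m$.

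Put $S_n=\sum_{k=i_n}^{j_n-1}g_k$. If $i_n\in A_0$, then $\tau(i_n)\to1$ and $S_n\ge g_{i_n}\to\infty$. In all other classes $i_n\to\infty$. In either case (3.1) gives
$$
\log R_n=-(1+o(1))\,S_n+o(1), \tag{B.1}
$$
so we only have to find the limit of $S_n$.

*Case 1: one of the classes is of type $A$ or $\bar A$.* Since $i_n<j_n$, we have $i_n\in A_c$ or $j_n\in\bar A_c$ for some $c\ge0$. Fix $r\ge0$, and let $k=i_n+r$ or $k=j_n-1-r$, respectively. Then $v(k)/u_n\to c$, and hence
$$
g_k\to\gamma:=g\big((1+2c)^{-1/2}\big)\in(0,\infty].
$$
All terms of $S_n$ are positive. Therefore $S_n\to\infty$ if $c=0$, and $S_n\to m\gamma$ if $j_n-i_n\to m\le\infty$. This proves (c). It also proves (d) in the present case, because $j_n-i_n\to\infty$ when the two classes differ.

*Case 2: $v(i_n)/u_n\to\infty$ and $v(j_n)/u_n\to\infty$.* This covers all remaining pairs of classes. By concavity, $v/u_n\to\infty$ uniformly on $[i_n,j_n]$. Hence, uniformly in the terms of $S_n$,
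$$
g_k\sim\frac23\Big(\frac d{2\sqrt{v(k)}}\Big)^3\sim\frac{\sqrt2}6\,u_n^{3/2}\,v(k)^{-3/2}.
$$
Since $|v'|\le1$, we have $v(s)\sim v(k)$ uniformly for $s\in[k,k+1]$, so the sum may be replaced by an integral. Differentiation shows that $\Lambda'=-\frac12u_n^{3/2}v^{-3/2}$. Thus $\Lambda$ is decreasing, and
$$
S_n\sim\frac{\sqrt2}6\,u_n^{3/2}\int_{i_n}^{j_n}v(s)^{-3/2}\,ds=\frac{\sqrt2}3\big(\Lambda(i_n)-\Lambda(j_n)\big). \tag{B.2}
$$
It follows that $S_n\to\sqrt2\,(\lambda_1-\lambda_2)/3$ unless $\lambda_1=\lambda_2=\pm\infty$. This proves (a) and the rest of (d).

If both sequences lie in $B_0$, then $v(s)\sim s$ uniformly in the integral, and
$$
S_n\sim\frac{\sqrt2}3\,u_n^{3/2}\big(i_n^{-1/2}-j_n^{-1/2}\big)=\frac{\sqrt2}3\cdot\frac{q_n}{1+\sqrt{i_n/j_n}} .
$$
If $q_n\to\infty$, then $S_n\to\infty$. If $q_n\to q<\infty$, then $i_n/j_n\to1$ because $u_n^3/i_n\to\infty$, and so $S_n\to\sqrt2\,q/6$. For $\bar B_0$, use $v(s)=v(n-s)$ and replace $(i_n,j_n)$ by $(n-j_n,n-i_n)$ in the integral. This proves (b). ∎

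**Proof of Corollary 4.1.** Let $k=\lfloor n/2\rfloor$, so that $\Lambda(k)\to0$. Formulas (B.1) and (B.2) require only the hypothesis of Case 2. Applying them to the ranks $i_n$ and $k$, in increasing order, reduces the assertion to $\alpha_{k,n}\sim e^{-t}/(2u_n\log n)$.

Put $h=h(k)$ and $\sigma^2=nh(1-h)$. Then $k-nh=d\sigma$, $h\to1/2$ and $k(1-h)\sim v(k)\sim\sigma^2$. Stirling's formula and a Taylor expansion give
$$
\binom nk h^k(1-h)^{n-k}\sim\frac1{\sqrt{2\pi v(k)}}\Big(\frac{nh}k\Big)^k\Big(\frac{n-nh}{n-k}\Big)^{n-k}=\frac{\exp\big(-d^2/2+O(d^3/\sqrt n)\big)}{\sqrt{2\pi v(k)}} .
$$
By Lemma 3.1, $\alpha_{k,n}\sim\beta_k\sim e^{-d^2/2}/(d\sqrt{2\pi})$. Inserting $d^2=2u_n+\log u_n+2t-\log\pi+o(1)$ completes the proof. ∎
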